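\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{defi}[theorem]{\bf Definition}
\newtheorem{clm}[theorem]{\bf Claim}

\DeclareMathOperator{\ex}{ex}
\newcommand{\eps}{\varepsilon}
\newcommand\cF{{\mathcal F}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cP{{\mathcal P}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}

\title{Triple systems and quadruple systems without exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq 3$ we exhibit a $k$-uniform hypergraph $F_k$ with nine edges whose Tur\'an number is $o(n^{k-1/2})$ but at least $n^{k-1/2-o(1)}$. Hence it has no exponent.

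Single hypergraphs without exponents were known for $k\geq 5$, and the cases $k=3$ and $k=4$ prove a conjecture of F\"uredi and Gerbner. Their examples have Tur\'an number just below $n^{k-1}$. We also show that this cannot happen for $k\in\{3,4\}$, where $\ex(n,F)=o(n^{k-1})$ implies $\ex(n,F)=O(n^{k-2})$.
\end{abstract}

\maketitle

\section{Notation, Tur\'an numbers}

A $k$-{\em graph} $H$ is a family of $k$-element sets, called edges, on a finite vertex set, and $|H|$ is the number of its edges. We often abbreviate $\{x,y\}$ and $\{x,y,z\}$ to $xy$ and $xyz$, and we put $[k]=\{1,\dots,k\}$. A $k$-graph is $k$-{\em partite} if its vertices are split into $k$ parts so that each edge has one vertex in each part. A {\em sunflower} with {\em kernel} $K$ is a family of edges any two of which intersect exactly in $K$.

Let $H$ be a $3$-graph and $P$ a pair of vertices. The {\em neighborhood} of $P$ is $N_H(P)=\{z: P\cup\{z\}\in H\}$, and its {\em codegree} is $d_H(P)=|N_H(P)|$. The subscript is dropped when $H$ is clear. The pairs of positive codegree form a graph $\partial H$, the {\em shadow} of $H$. If $X$ and $Y$ are two parts of a $3$-partite $H$, then an $XY$-{\em pair} has one vertex in $X$ and one in $Y$. By a {\em star} we always mean a graph $K_{1,t}$, $t\geq 1$, with a designated center.

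The {\em Tur\'an number} $\ex_k(n,\cF)$ of a family $\cF$ of $k$-graphs is the largest size of a $k$-graph on $n$ vertices with no subgraph isomorphic to a member of $\cF$. For $\cF=\{F\}$ we write $\ex_k(n,F)$. We say that $\cF$ has {\em exponent} $\alpha$ if $\ex_k(n,\cF)=\Theta(n^\alpha)$, and that it has {\em no exponent} if this fails for every real $\alpha$.

\section{Tur\'an functions with and without exponents}

Erd\H os and Simonovits (see~\cite{erdos}) asked whether every rational number in $[1,2]$ is the exponent of a graph, and whether every graph has a rational exponent. For finite families the first question was answered affirmatively by Bukh and Conlon~\cite{bc}, and Fitch~\cite{fitch} proved the analogous result for $k$-graphs. The case of a single graph was settled in 2026; see the account of Conlon et al.~\cite{cetal}. Building on this, Liu and Dai~\cite{ld} realized each rational number in $[k-1,k]$ by a single $k$-graph.

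We are concerned with the second question, which has a negative answer for hypergraphs. Let $f(n)$ be the largest size of a $3$-graph on $n$ vertices in which no six vertices span three edges. The $(6,3)$-theorem of Ruzsa and Szemer\'edi~\cite{rsz} says that
\begin{equation}\label{eq:63}
 f(n)\geq n^{2-o(1)}\qquad\text{and}\qquad f(n)=o(n^2).
\end{equation}
This gives a finite family of $3$-graphs with no exponent. Erd\H os, Frankl, and R\"odl~\cite{efr} found such families for all $k\geq 3$, and further ones were obtained recently by Yu and Gerbner~\cite{yg}. It is harder to achieve the same by forbidding only one hypergraph.

\section{One forbidden hypergraph in every uniformity}

The first single hypergraph with no exponent, $\{12346,12457,12358\}$, is due to Frankl and F\"uredi~\cite{ff87}. To state its generalization, take disjoint sets $A$, $B=\{b_1,\dots,b_r\}$ and $\{c_1,\dots,c_r\}$ with $|A|=k-r$, and let $Q_k(r)$ consist of the $r$ edges $A\cup(B\setminus\{b_i\})\cup\{c_i\}$.

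\begin{theorem}[F\"uredi and Gerbner~\cite{fg}]\label{th:fg}
If $3\leq r\leq (k+1)/2$, then $\ex_k(n,Q_k(r))$ is $o(n^{k-1})$ and at least $n^{k-1-o(1)}$.
\end{theorem}

This requires $k\geq 5$, and F\"uredi and Gerbner {\em conjectured} that single $k$-graphs with no exponent exist for $k=3$ and $k=4$ as well. To our knowledge both cases have remained open; see the recent discussion in~\cite[Section~1.1]{yg}. We prove the conjecture with a construction that works for all $k\geq 3$.

\begin{defi}\label{def:F}
Let $F_3$ be the $3$-graph on the eleven vertices $a,a',b,b',q,q',z_1,\dots,z_4,w$ with edges
\[
qq'z_1,\ \ qq'z_2,\ \ qq'z_3,\ \ qq'z_4,\qquad aa'z_1,\ \ aa'z_2,\qquad bb'z_3,\ \ bb'z_4,\qquad abw.
\]
For $k\geq 3$, let $F_k=\{e\cup W: e\in F_3\}$, where $W$ is a set of $k-3$ new vertices.
\end{defi}

Thus $F_k$ has nine edges and $k+8$ vertices. The main result of this paper is the following.

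\begin{theorem}\label{main}
For every $k\geq 3$ there is a $c_k>0$ such that, as $n\to\infty$,
\[
 n^{k-1/2}\,e^{-c_k\sqrt{\log n}}\leq \ex_k(n,F_k)=o(n^{k-1/2}).
\]
In particular, $F_k$ has no exponent.
\end{theorem}

The abstract of~\cite{fg} can also be read as asking for $3$- and $4$-graphs with the same threshold $n^{k-1}$ as in Theorem~\ref{th:fg}. Our second result shows that there are none.

\begin{theorem}\label{gap}
Let $k\in\{3,4\}$ and let $F$ be a $k$-graph with at least two edges. Then either $\ex_k(n,F)=\Theta(n^{k-2})$ or $\ex_k(n,F)=\Omega(n^{k-1})$.
\end{theorem}

So the condition $k\geq 5$ is necessary for the behavior in Theorem~\ref{th:fg}. A different gap for single $k$-graphs, below $n^{\lfloor k/2\rfloor}$, was observed in~\cite{ld}.

If a $k$-graph $H$ is $F_k$-free, then for every $(k-3)$-set $W$ the triples $e\setminus W$ with $W\subset e\in H$ form an $F_3$-free $3$-graph. Summing over $W$ gives
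\[
 \binom{k}{3}\ex_k(n,F_k)\leq\binom{n}{k-3}\ex_3(n,F_3).
\]
Therefore Theorem~\ref{main} reduces to two statements:

\smallskip
\noindent\quad\quad(\ref{main}.a)\quad $\ex_3(n,F_3)=o(n^{5/2})$,

\noindent\quad\quad(\ref{main}.b)\quad $\ex_k(n,F_k)\geq n^{k-1/2}e^{-c_k\sqrt{\log n}}$ for all $k\geq 3$ and all large $n$.
\smallskip

Here is the idea behind $F_3$. In the $3$-partite $3$-graph of the triples whose sum lies in a Sidon set, two pairs with two common neighbors have the same sum. So the first eight edges of $F_3$ force $a+a'=b+b'$. The ninth edge then creates a three-term arithmetic progression of differences, which Behrend's construction can exclude. In the other direction, we show that any $F_3$-free $3$-graph with $\Omega(n^{5/2})$ edges has a similar hidden structure. A large part of its shadow splits into $O(n)$ classes of pairs with overlapping neighborhoods, and~\eqref{eq:63} applies to these classes.

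Our method does not settle the case of graphs. We also do not know whether five edges suffice in place of nine.

\medskip
\noindent
{\em Problem.}\enskip {\em Let $F^-=\{aa'z_1,aa'z_2,bb'z_1,bb'z_2,abw\}$. Is $\ex_3(n,F^-)=o(n^{5/2})$?}
\medskip

The proof of (\ref{main}.b) applies to $F^-$ as well, so a positive answer would give a smaller example.

Section~\ref{sec:tools} lists the known results we use. In Section~\ref{sec:stars} we describe the structure of dense $F_3$-free triple systems, and in Section~\ref{sec:upper} we deduce (\ref{main}.a). The construction for (\ref{main}.b) is in Section~\ref{sec:lower}, and Theorem~\ref{gap} is proved in Section~\ref{sec:gap}. The last two sections do not depend on Sections~\ref{sec:stars} and~\ref{sec:upper}.

\section{Tools}\label{sec:tools}

By an averaging argument of Erd\H os and Kleitman~\cite{ek}, every $3$-graph has a $3$-partite subgraph containing at least $2/9$ of its edges.

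A matching in a graph $G$ is {\em induced} if no edge of $G$ joins two different edges of the matching. We use the upper bound in~\eqref{eq:63} in the following well-known form.

\begin{lemma}[Ruzsa and Szemer\'edi~\cite{rsz}]\label{le:rs}
Let $G$ be a bipartite graph on at most $N$ vertices, and let $M_1,\dots,M_s$ be pairwise edge-disjoint induced matchings of $G$, where $s\leq N$. Then $\sum_i|M_i|\leq f(2N)=o(N^2)$.
\end{lemma}

Indeed, if a new vertex $v_i$ is added to all edges of $M_i$, then no six vertices span three of the resulting triples.

Let $p$ be an odd prime and $\Gamma=\mathbb F_p^2$. The parabola $\Sigma=\{(t,t^2):t\in\mathbb F_p\}$ is a Sidon set (cf.\ Erd\H os and Tur\'an~\cite{et}): for $s_1,\dots,s_4\in\Sigma$,
\begin{equation}\label{eq:sidon}
 s_1-s_2=s_3-s_4\neq 0\quad\text{implies}\quad s_1=s_3.
\end{equation}
This holds because $t_1-t_2\neq0$ and $t_1^2-t_2^2$ determine $t_1+t_2$, and hence $t_1$.

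Behrend~\cite{behrend} proved that $[N]$ has a subset of size at least $N\exp(-O(\sqrt{\log N}))$ with no nontrivial three-term arithmetic progression. Take such a set $B_0$ for $N=(p-1)/2$ and view $B=B_0\times B_0$ as a subset of $\Gamma$. For an absolute constant $c$ we have $|B|\geq p^2e^{-c\sqrt{\log p}}$, and for $u_1,u_2,u_3\in B$,
\begin{equation}\label{eq:behrend}
 u_1+u_2=2u_3\quad\text{implies}\quad u_1=u_2=u_3.
\end{equation}

The last tool is needed only for Theorem~\ref{gap}. For an edge $e$ of a $k$-partite $k$-graph with parts $V_1,\dots,V_k$ and for $I\subseteq[k]$, put $e[I]=e\cap\bigcup_{i\in I}V_i$.

\begin{lemma}[F\"uredi~\cite{f83}]\label{le:delta}
For all $k,s\geq2$ there is a $c(k,s)>0$ with the following property. Every $k$-graph $H$ has a $k$-partite subgraph $H^*$ with $|H^*|\geq c(k,s)|H|$, together with a family $\cJ$ of proper subsets of $[k]$ closed under intersection, such that for every $e\in H^*$:
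\begin{enumerate}[\rm(i)]
\item $\{e\cap e': e'\in H^*,\ e'\neq e\}=\{e[I]:I\in\cJ\}$;
\item for each $I\in\cJ$, the set $e[I]$ is the kernel of a sunflower with $s$ edges in $H^*$.
\end{enumerate}
\end{lemma}

\section{Splitting the shadow into stars}\label{sec:stars}

It is convenient to work with a property that does not mention the vertex $w$. Call a $3$-partite $3$-graph $H$ {\em admissible} if there are no three pairwise disjoint pairs $P,P',Q$ and four distinct vertices $z_1,\dots,z_4$ such that
\begin{equation}\label{eq:forb}
\begin{gathered}
 z_1,z_2\in N(P)\cap N(Q),\qquad z_3,z_4\in N(P')\cap N(Q),\\
 \text{and some edge of $\partial H$ joins a vertex of $P$ to a vertex of $P'$.}
\end{gathered}
\end{equation}
Subgraphs of an admissible $3$-graph are admissible.

Throughout this section $H$ is admissible, has $n$ vertices, and its parts are $X,Y,Z$ in an arbitrary order. For $XY$-pairs $P$ and $Q$ put
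\[
 m(P,Q)=|N(P)\cap N(Q)|.
\]
Let $G_t(Q)$ be the bipartite graph formed by the $XY$-pairs $P$ with $P\cap Q=\emptyset$ and $m(P,Q)\geq t$.

\begin{lemma}\label{le:local}
Let $Q$ be an $XY$-pair.
\begin{enumerate}[\rm(i)]
\item No edge of $\partial H$ joins two disjoint edges of $G_4(Q)$. Consequently, the nontrivial components of $G_4(Q)$ are stars, and $|G_4(Q)|\leq n$.
\item If all codegrees of $H$ are at most $\Delta$, then $|G_2(Q)|\leq(2\Delta+1)n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For disjoint $P,P'\in G_4(Q)$ we can choose distinct $z_1,\dots,z_4$ as in the first line of~\eqref{eq:forb}, so the second line must fail. Since $G_4(Q)\subseteq\partial H$, this bipartite graph contains no path with three edges.

(ii) Otherwise $G_2(Q)$ has a subgraph $G$ of minimum degree greater than $2\Delta+1$. Take a path $a'ab$ in $G$ and two vertices $z_1,z_2\in N(aa')\cap N(Q)$. At most $d(bz_1)+d(bz_2)\leq2\Delta$ vertices $b'$ have $z_1\in N(bb')$ or $z_2\in N(bb')$. So $b$ has a neighbor $b'\neq a$ in $G$ with $z_1,z_2\notin N(bb')$. The pairs $P=aa'$ and $P'=bb'$ are disjoint, as $G$ is bipartite. Any two vertices $z_3,z_4\in N(bb')\cap N(Q)$ now give~\eqref{eq:forb}.
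\end{proof}

Next we count the common links of two vertices, as in F\"uredi's work~\cite{f84} on disjoint pairs with equal unions. Let $\cP$ be any family of $XY$-pairs. For a two-element set $\{z,z'\}\subseteq Z$, let $\ell(z,z')$ be the number of $P\in\cP$ with $z,z'\in N(P)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
 \sum_{Q\in\cP}\sum_{P\in\cP}\binom{m(P,Q)}{2}=\sum_{\{z,z'\}}\ell(z,z')^2\geq\frac1{n^2}\Biggl(\sum_{P\in\cP}\binom{d(P)}2\Biggr)^{2}.
\end{equation}

\begin{lemma}\label{le:codeg}
For $\Delta\geq2$, at most $36n^3/\Delta$ edges of $H$ contain a pair of codegree greater than $\Delta$.
\end{lemma}

\begin{proof}
Let $\cP$ consist of all $XY$-pairs, and let $\tau=\sum_{P\in\cP}\binom{d(P)}2$. Fix $Q\in\cP$. At most $2n$ pairs $P\in\cP$ meet $Q$ or belong to $G_4(Q)$, and each of them contributes at most $\binom{d(Q)}2$ to the left side of~\eqref{eq:cs}. Every other $P$ contributes at most $3$. Hence $\tau^2/n^2\leq2n\tau+3n^4$, which means that $\tau\leq3n^3$.

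If $d>\Delta$, then $d\leq\frac4\Delta\binom d2$. So the $XY$-pairs of codegree greater than $\Delta$ lie in at most $12n^3/\Delta$ edges. The same holds for the other two kinds of pairs.
\end{proof}

The next lemma is the key step. It covers a large part of the shadow by $o(n^2)$ stars, such that the neighborhoods of all pairs in one star lie in a single set of size $O(\sqrt n)$.

\begin{lemma}\label{le:stars}
For all $0<\eps\leq1$ and $C\geq1$ there is an $\eps'\in(0,1]$ such that the following holds for every $\eta>0$ and $n\geq n_0(\eps,C,\eta)$. Suppose that $|H|\geq\eps n^{5/2}$ and that all codegrees of $H$ are at most $C\sqrt n$. Then there are a subgraph $H'\subseteq H$ with $|H'|\geq\eps'n^{5/2}$ and a family $\cS$ of pairwise edge-disjoint stars, consisting of $XY$-pairs, such that
\begin{enumerate}[\rm(i)]
\item $|\cS|\leq\eta n^2$, and every $XY$-pair of $\partial H'$ is an edge of a member of $\cS$;
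\item the centers of the stars either all lie in $X$ or all lie in $Y$;
\item for each $S\in\cS$ there is an $XY$-pair $Q_S$, containing no vertex of $S$, such that $N_{H'}(P)\subseteq N_H(Q_S)$ for all $P\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=\eps^4/256$ and $\gamma=\delta/(2C^2)$. Neighborhoods and codegrees in this proof are taken in $H$.

\begin{clm}\label{cl:cluster}
Let $\cP$ be a family of $XY$-pairs with $\sum_{P\in\cP}d(P)\geq\eps n^{5/2}/2$. Then there is an $XY$-pair $Q$ such that at least $\gamma n$ pairs $P\in\cP\cap G_4(Q)$ satisfy $m(P,Q)\geq\gamma\sqrt n$.
\end{clm}

\begin{proof}[Proof of Claim]
Since $|\cP|\leq n^2$ and $n$ is large, convexity gives $\sum_{P\in\cP}\binom{d(P)}2\geq\eps^2n^3/16$. By~\eqref{eq:cs}, some $Q=xy\in\cP$ satisfies
\begin{equation}\label{eq:Q}
 \sum_{P\in\cP}\binom{m(P,Q)}2\geq\delta n^2.
\end{equation}
We discard three kinds of terms from this sum.

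First consider the pairs $P$ meeting $Q$. The set $N(Q)$ has at most $C^2n$ two-element subsets $\{z,z'\}$, and each is contained in $N(P)$ for at most $d(xz)+d(yz)\leq2C\sqrt n$ such $P$. So these pairs contribute at most $2C^3n^{3/2}$. Second, the pairs in $G_2(Q)\setminus G_4(Q)$ contribute at most $3(2C\sqrt n+1)n$, by Lemma~\ref{le:local}(ii). Third, the pairs in $G_4(Q)$ with $m(P,Q)<\gamma\sqrt n$ contribute at most $\gamma^2n^2\leq\delta n^2/4$, by Lemma~\ref{le:local}(i).

For large $n$ the three contributions add up to at most $\delta n^2/2$. Each remaining nonzero term of~\eqref{eq:Q} comes from a pair of the required kind and is at most $C^2n$. Hence there are at least $\delta n/(2C^2)=\gamma n$ of them.
\end{proof}

Start with the family of all $XY$-pairs. As long as the current family satisfies the hypothesis of Claim~\ref{cl:cluster}, remove from it the pairs supplied by the claim. This yields pairs $Q_1,\dots,Q_s$ and pairwise edge-disjoint graphs $E_i\subseteq G_4(Q_i)$ with $|E_i|\geq\gamma n$, such that $m(P,Q_i)\geq\gamma\sqrt n$ for all $P\in E_i$. In particular $s\leq n/\gamma$. The removed pairs lie in at least $\eps n^{5/2}/2$ edges of $H$, so
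\begin{equation}\label{eq:removed}
 \sum_i|E_i|\geq\frac{\eps n^2}{2C}.
\end{equation}

By Lemma~\ref{le:local}(i), each $E_i$ is a vertex-disjoint union of stars; for a single edge we choose the center arbitrarily. Form $M_i$ by taking one edge from each star of $E_i$. By the same lemma, $M_i$ is an induced matching in the graph of all $XY$-pairs of $\partial H$. Lemma~\ref{le:rs} with $N=\lceil n/\gamma\rceil$ shows that $E_1,\dots,E_s$ have at most $\eta n^2$ stars altogether, if $n$ is large.

Either the stars centered in $X$ or those centered in $Y$ contain at least half of the pairs counted in~\eqref{eq:removed}. Let $\cS$ be such a family, and put $Q_S=Q_i$ if $S\in\cS$ is a star of $E_i$. Finally, let
\[
 H'=\bigl\{P\cup\{z\}: P\in S\in\cS,\ z\in N(P)\cap N(Q_S)\bigr\}.
\]
Then (i)--(iii) hold, and $|H'|\geq\eps'n^{5/2}$ with $\eps'=\gamma\eps/(4C)$.
\end{proof}

\section{Proof of Theorem~\ref{main}, the upper bound}\label{sec:upper}

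Suppose that (\ref{main}.a) is false. Then for some $0<\eps\leq1$ and arbitrarily large $n$ there is an $F_3$-free $3$-graph with $n$ vertices and at least $10\eps n^{5/2}$ edges.

Pass to a $3$-partite subgraph with at least $2/9$ of the edges. Then, as long as some pair has codegree between $1$ and $4$, delete the edges containing it. This costs at most $2n^2$ edges, so at least $2\eps n^{5/2}$ remain. The resulting $3$-graph is admissible. Indeed, in a configuration~\eqref{eq:forb} the vertices $z_1,\dots,z_4$ lie in one part, and $P,P',Q$ lie in the union of the other two. The pair joining $P$ to $P'$ has at least five neighbors, so it has a neighbor $w\notin\{z_1,\dots,z_4\}$, and we obtain a copy of $F_3$.

Put $C=36/\eps$ and delete the edges containing a pair of codegree greater than $C\sqrt n$. By Lemma~\ref{le:codeg}, we are left with an admissible $H$ such that $|H|\geq\eps n^{5/2}$ and all codegrees are at most $C\sqrt n$.

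Apply Lemma~\ref{le:stars} three times in succession, each time to the subgraph obtained in the previous step, letting each of the three parts play the role of $Z$ once. We get a subgraph $H^*\subseteq H$ with $|H^*|\geq\eps^*n^{5/2}$, where $\eps^*>0$ depends only on $\eps$. As $\eps^*$ does not depend on $\eta$, we may carry this out with the constants
\begin{equation}\label{eq:const}
 \rho=\frac{\eps^*}{8C},\qquad D=\Bigl\lceil\frac{4C}{\rho^2}\Bigr\rceil,\qquad \eta=\frac{\eps^*}{8CD}.
\end{equation}

For each part $V$ we now have a family of stars between the other two parts. Let $\sigma(V)\neq V$ be the part containing their centers. The map $\sigma$ is either a $3$-cycle, or it swaps two parts and sends the third to one of them. In both cases we can name the three parts $X,Y,Z$ so that $\sigma(Y)=Z$ and $\sigma(Z)=X$. Thus we have
\begin{itemize}
\item a family $\cS$ of edge-disjoint stars with centers in $X$ and leaves in $Y$, covering the $XY$-pairs of $\partial H^*$, and
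\item a family $\cT$ of edge-disjoint stars with centers in $Z$ and leaves in $X$, covering the $XZ$-pairs of $\partial H^*$.
\end{itemize}
Each family has at most $\eta n^2$ members. For $S\in\cS\cup\cT$ put $K(S)=N_H(Q_S)$. Then
\begin{equation}\label{eq:K}
 |K(S)|\leq C\sqrt n\qquad\text{and}\qquad N_{H^*}(P)\subseteq K(S)\ \text{ for all }P\in S.
\end{equation}
Here $K(S)\subseteq Z$ for $S\in\cS$, and $K(T)\subseteq Y$ for $T\in\cT$.

Starting from $H^*$, perform the following deletions, in any order, until none of them removes an edge.
\begin{enumerate}[(1)]
\item Let $S\in\cS$ have center $x$, and let $z\in K(S)$. If fewer than $D$ edges $xyz$ with $xy\in S$ remain, delete them.
\item Let $T\in\cT$ have center $z$, and let $y\in K(T)$. If fewer than $\rho|T|+1$ edges $xyz$ with $xz\in T$ remain, delete them.
\item If fewer than $\rho\sqrt n+2$ remaining edges contain a given $XY$-pair, delete them.
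\end{enumerate}
Each choice of $(S,z)$, of $(T,y)$, or of an $XY$-pair removes edges at most once. As $\sum_{T\in\cT}|T|\leq n^2$, it follows from~\eqref{eq:const} and~\eqref{eq:K} that the number of deleted edges is at most
\[
 CD\eta n^{5/2}+C(\rho+\eta)n^{5/2}+(\rho\sqrt n+2)n^2\leq\frac{\eps^*}2n^{5/2}+2n^2<|H^*|.
\]
So a nonempty $3$-graph $R\subseteq H^*$ survives.

Fix an edge $xy_0z\in R$ with $x\in X$, $y_0\in Y$, $z\in Z$. Let $S\in\cS$ be the star containing $xy_0$, and let $T\in\cT$ be the star containing $xz$. Put
\[
 Y^*=\{y: xy\in S,\ xyz\in R\}.
\]
By~\eqref{eq:K} we have $z\in K(S)$ and $Y^*\subseteq K(T)$, and $|Y^*|\geq D$ because of (1). For $y\in Y^*$ define
\[
 X_y=\{x'\neq x: x'z\in T,\ x'yz\in R\},\qquad Z_y=N_R(xy)\setminus(\{z\}\cup Q_T).
\]
Because of (2) we have $|X_y|\geq\rho|T|$. Because of (3) we have $|Z_y|\geq\rho\sqrt n$, since $Q_T$ has only one vertex in $Z$. Moreover, $Z_y\subseteq K(S)$ by~\eqref{eq:K}.

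Let $L$ be the set of leaves of $T$, so $|L|=|T|$. All the products $X_y\times Z_y$ lie in $L\times K(S)$, and
\[
 \sum_{y\in Y^*}|X_y\times Z_y|\geq D\rho^2|T|\sqrt n\geq4C|T|\sqrt n\geq4\,|L\times K(S)|.
\]
Hence some $(x',z')$ belongs to $X_y\times Z_y$ for four distinct vertices $y=y_1,\dots,y_4$ of $Y^*$.

Put $P=x'z$, $P'=xz'$ and $Q=Q_T$. These pairs are pairwise disjoint: we have $x'\neq x$, $z'\neq z$ and $z'\notin Q$, and $Q$ avoids the vertices $x,x',z$ of $T$. Each of $y_1,\dots,y_4$ lies in $N_H(P)\cap N_H(P')\cap N_H(Q)$, and the pair $xz\in\partial H$ joins $P$ to $P'$. This is a configuration~\eqref{eq:forb}, contradicting the admissibility of $H$. The proof of (\ref{main}.a) is complete.\qed

\section{Proof of Theorem~\ref{main}, the lower bound}\label{sec:lower}

We now prove (\ref{main}.b). As in~\cite{rsz} and~\cite{fg}, the edges are defined by a condition on the sum and are then thinned out by a Behrend set. The difference is that we let the sum range over a Sidon set instead of fixing it. Sidon sets avoiding further equations were used for related hypergraph problems by Timmons and Verstra\"ete~\cite{tv}.

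Let $n$ be large, and choose an odd prime $p$ with $\frac12\sqrt{n/k}\leq p\leq\sqrt{n/k}$. Let $\Gamma$, $\Sigma$ and $B$ be as in Section~\ref{sec:tools}, and let $V_1,\dots,V_k$ be disjoint copies of $\Gamma$. Given elements $\beta_{ij}\in\Gamma$ for $1\leq i<j\leq k$, let $H$ be the $k$-partite $k$-graph in which $(x_1,\dots,x_k)\in V_1\times\dots\times V_k$ is an edge if and only if
\begin{align}
 x_1+\dots+x_k&\in\Sigma,\label{eq:sum}\\
 x_i-x_j&\in B+\beta_{ij}\qquad\text{for all } i<j.\label{eq:diff}
\end{align}
There are $p^{2k-1}$ solutions of~\eqref{eq:sum}. If the $\beta_{ij}$ are chosen independently and uniformly at random, each solution satisfies~\eqref{eq:diff} with probability $(|B|/p^2)^{\binom k2}$. So for a suitable choice of the $\beta_{ij}$ and a suitable constant $c_k$,
\[
 |H|\geq p^{2k-1}\exp\Bigl(-c\tbinom k2\sqrt{\log p}\Bigr)\geq n^{k-1/2}e^{-c_k\sqrt{\log n}}.
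\]
Since $H$ has $kp^2\leq n$ vertices, it remains to verify the following.

\begin{clm}
$H$ contains no copy of $F_k$.
\end{clm}

\begin{proof}[Proof of Claim]
Consider a copy of $F_k$, labeled as in Definition~\ref{def:F}. The set $W$ occupies $k-3$ parts, and $q,q'$ occupy two further parts, say $V_i$ and $V_j$ with $i<j$. So $z_1,\dots,z_4$ all lie in the one remaining part. It follows that each of the pairs $aa'$ and $bb'$ has one vertex in $V_i$ and one in $V_j$. The vertices $a$ and $b$ lie in a common edge, hence in different parts. By the symmetry of $F_k$ we may assume that $a,b'\in V_i$ and $a',b\in V_j$.

We identify vertices with the corresponding elements of $\Gamma$, and let $\omega$ be the sum of the vertices of $W$. By~\eqref{eq:sum}, the four elements
\begin{align*}
 s_1&=\omega+a+a'+z_1,& s_2&=\omega+a+a'+z_2,\\
 s_3&=\omega+q+q'+z_1,& s_4&=\omega+q+q'+z_2
\end{align*}
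belong to $\Sigma$, and $s_1-s_2=s_3-s_4=z_1-z_2\neq0$. Hence~\eqref{eq:sidon} gives $a+a'=q+q'$. Using $z_3$ and $z_4$ we get $b+b'=q+q'$ in the same way. Therefore $a+a'=b+b'$, or equivalently,
\[
 (a-a')+(b'-b)=2(a-b).
\]
Each of the pairs $aa'$, $b'b$ and $ab$ is contained in an edge of $H$, so by~\eqref{eq:diff} all three differences lie in $B+\beta_{ij}$. Now~\eqref{eq:behrend} yields $a-a'=a-b$. Thus $a'$ and $b$ are the same vertex of $V_j$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{gap}, the gap below $n^{k-1}$}\label{sec:gap}

Let $k\in\{3,4\}$, let $F$ have $t\geq2$ edges, and suppose that $\ex_k(n,F)$ is not $\Omega(n^{k-1})$. We may assume that $F$ has no isolated vertices. Each of the following $k$-graphs on $n$ vertices has $\Omega(n^{k-1})$ edges, so it contains $F$ for some $n$.
\begin{enumerate}[(A)]
\item All $k$-sets through a fixed vertex.
\item A largest family of $k$-sets no two of which share $k-1$ vertices.
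\item For $k=4$: all sets $m\cup P$, where $m$ is an edge of a fixed matching $M$ of $\lfloor n/4\rfloor$ pairs, and $P$ is any pair disjoint from the vertices of $M$. This is the construction used in~\cite{fg} for $Q_4(3)$.
\end{enumerate}
By (A), all edges of $F$ have a common vertex $v$. By (B), no two of them share $k-1$ vertices. So for $k=3$ the hypergraph $F$ is a sunflower with kernel $\{v\}$.

For $k=4$, let $U_t$ be the $4$-graph with edges $\{v,y_i\}\cup m_{ij}$ for $i,j\in[t]$, where $v,y_1,\dots,y_t$ are distinct vertices and the $m_{ij}$ are disjoint pairs of further vertices. We claim that $F\subseteq U_t$. Embed $F$ into (C). If $v$ is covered by $M$, then all edges of $F$ contain the same member of $M$, so by (B) they form a sunflower with a two-element kernel. Otherwise every edge of $F$ has the form $\{v,y\}\cup m$ with $m\in M$, and by (B) different edges use different members of $M$. In both cases $F\subseteq U_t$.

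Next we show that $\ex_k(n,F)=O(n^{k-2})$. Put $s=2t^2+t+2$, and let $H$ have $n$ vertices and more than $n^{k-2}/c(k,s)$ edges. Take $H^*$ and $\cJ$ from Lemma~\ref{le:delta}. Since $|H^*|>n^{k-2}$, for every $(k-2)$-set $I\subset[k]$ there are distinct $e,e'\in H^*$ with $e[I]=e'[I]$. So every such $I$ is contained in a member of $\cJ$.

If $k=3$, then $\cJ$ contains a singleton or two different pairs, and so it contains a singleton in either case. Lemma~\ref{le:delta}(ii) now gives a copy of $F$.

If $k=4$, then $\{i\},\{i,j\}\in\cJ$ for some $i\neq j$. Up to symmetry there are three cases to check.
\begin{itemize}
\item If $123,124,134\in\cJ$, then $12$ and $\{1\}$ are in $\cJ$.
\item If the triples of $\cJ$ are exactly $123$ and $124$, then $34\in\cJ$, and hence $\{3\}\in\cJ$.
\item If $\cJ$ contains no triple other than possibly $123$, then $14,24\in\cJ$, and hence $\{4\}\in\cJ$.
\end{itemize}
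Thus some $v\in V_i$ is the kernel of a sunflower with $s$ edges in $H^*$. Let $y_1,\dots,y_t$ be the vertices in $V_j$ of $t$ of these edges; they are distinct. Each pair $vy_l$ is again the kernel of a sunflower with $s$ edges. As $s$ exceeds the number of vertices of $U_t$, we can choose the remaining pairs greedily. We obtain a copy of $U_t$, and hence of $F$.

Finally, we check that $\ex_k(n,F)=\Omega(n^{k-2})$. For $k=3$, a maximum family of disjoint triples is $F$-free. For $k=4$, two edges of $F$ share exactly one or exactly two vertices. In the first case take all $4$-sets containing a fixed pair. In the second case take a maximal family of $4$-sets, any two of which share at most one vertex. Either family is $F$-free and has $\Omega(n^2)$ edges.\qed

\begin{thebibliography}{99}

\bibitem{behrend} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, {\em Proc. Nat. Acad. Sci. U.S.A.} {\bf 32} (1946), 331--332.

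\bibitem{bc} B. Bukh and D. Conlon, Rational exponents in extremal graph theory, {\em J. Eur. Math. Soc.} {\bf 20} (2018), 1747--1757.

\bibitem{cetal} D. Conlon, O. Janzer, T. Jiang, J. Kim, J. Lee, H. Liu, S. Longbrake, and L. Yepremyan, A proof of the rational exponents conjecture, arXiv:2610.18713.

\bibitem{erdos} P. Erd\H os, On the combinatorial problems which I would most like to see solved, {\em Combinatorica} {\bf 1} (1981), 25--42.

\bibitem{efr} P. Erd\H os, P. Frankl, and V. R\"odl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, {\em Graphs Combin.} {\bf 2} (1986), 113--121.

\bibitem{ek} P. Erd\H os and D. J. Kleitman, On coloring graphs to maximize the proportion of multicolored $k$-edges, {\em J. Combin. Theory} {\bf 5} (1968), 164--169.

\bibitem{et} P. Erd\H os and P. Tur\'an, On a problem of Sidon in additive number theory, and on some related problems, {\em J. London Math. Soc.} {\bf 16} (1941), 212--215.

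\bibitem{fitch} M. Fitch, Rational exponents for hypergraph Tur\'an problems, arXiv:1607.05788.

\bibitem{ff87} P. Frankl and Z. F\"uredi, Exact solution of some Tur\'an-type problems, {\em J. Combin. Theory Ser. A} {\bf 45} (1987), 226--262.

\bibitem{f83} Z. F\"uredi, On finite set-systems whose every intersection is a kernel of a star, {\em Discrete Math.} {\bf 47} (1983), 129--132.

\bibitem{f84} Z. F\"uredi, Hypergraphs in which all disjoint pairs have distinct unions, {\em Combinatorica} {\bf 4} (1984), 161--168.

\bibitem{fg} Z. F\"uredi and D. Gerbner, Hypergraphs without exponents, {\em J. Combin. Theory Ser. A} {\bf 184} (2021), 105517; arXiv:1906.06657.

\bibitem{ld} C. Liu and J. Dai, Rational Tur\'an exponents of a single $k$-uniform hypergraph, arXiv:2611.07290.

\bibitem{rsz} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in: {\em Combinatorics, Vol.~II}, Colloq. Math. Soc. J\'anos Bolyai {\bf 18}, North-Holland, 1978, 939--945.

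\bibitem{tv} C. Timmons and J. Verstra\"ete, A counterexample to sparse removal, {\em European J. Combin.} {\bf 44} (2015), 77--86.

\bibitem{yg} M. Yu and D. Gerbner, Tur\'an numbers for Berge generalized triangles in hypergraphs, arXiv:2612.12015.

\end{thebibliography}

\end{document}
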